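# The Exact Boundary of Post-Processed Posteriors for Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A post-processed posterior is obtained by applying a fixed map to each draw from an unconstrained conjugate posterior. Lee, Lee and Lee (2020) introduced it for banded covariances and asked when the idea has theoretical support. We answer this question by determining how many observations a single inverse-Wishart posterior draw is worth. Let $n$ be the sample size, $p$ the dimension and $p+b$ the Wishart degrees of freedom of the posterior. When these grow proportionally and $p/n$ has a limit below one, a draw can be converted into $m$ independent observations from the true distribution, with exponentially small total variation error, if
$$\{(n-p)(n-m)(n+b)\}^{1/3}>n+(pmb)^{1/3}$$
holds strictly in the limit. Under the reverse strict inequality, the error of every conversion tends to one. Inside this boundary, post-processed posteriors match every procedure based on $m$ observations, for every class of covariances and every bounded loss. Outside it, there is a problem that $m$ observations solve and that no post-processing of the posterior solves. For $p=o(n)$, we obtain credible intervals with asymptotically exact coverage for every functional that has an asymptotically linear estimator. For procedures built from low-dimensional marginals, the transfer of guarantees extends to exponentially large $p$.

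## 1 Introduction

This paper determines when post-processing an inverse-Wishart posterior works for all inference problems at once. Let $X_1,\dots,X_n$ be independent $N_p(0,\Sigma_0)$ vectors. The inverse-Wishart posterior is easy to sample, but it ignores any structure of $\Sigma_0$. Priors that respect the structure are often difficult to sample and to analyze. Lee, Lee and Lee (2020) proposed to keep the conjugate posterior and to replace each draw $\Sigma$ by $f(\Sigma)$, where $f$ does not depend on the data. Related posterior projections were studied by Dunson and Neelon (2003) and Patra and Dunson (2018).

The minimax theory of this method has been developed one model at a time. Lee, Lee and Lee (2020) obtained the rate for banded covariances up to a logarithmic factor. Later papers treated the conditional mean under bandable covariances (Lee, Lee and Lee 2021) and sparse covariances (Lee and Lee 2021). Each result concerns a particular class, loss and map $f$. The first of these papers ends by asking for the boundary of the method.

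The theory of interval estimation is also specific. Bernstein–von Mises theorems are known for approximately linear functionals (Gao and Zhou 2016; Silin 2017) and for the whole matrix (Sarkar et al. 2023). For general smooth functionals, even the plug-in estimator has a non-negligible bias once $p$ reaches $n^{1/2}$, although efficient estimators can exist far beyond that range (Koltchinskii 2021).

The obstacle to a general theory is that $f$ sees only one posterior draw, which is noisier than the data. In a fixed dimension, one draw has twice the asymptotic variance of an efficient estimator (Wang, Fienberg and Smola 2015). That comparison rests on a normal approximation. For Wishart matrices, the normal approximation holds in total variation only when $p^3=o(n)$ (Bubeck et al. 2016).

We compare one draw with a sample directly, in the sense of Le Cam (1964), and find the exact threshold when $p$ is proportional to $n$. Three consequences follow.

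1. Inside the boundary, rates of estimation, adaptation and support recovery all transfer from frequentist procedures to post-processed posteriors. For the prior used by Lee, Lee and Lee (2020), a constant fraction of the sample is recovered whenever $\limsup p/n<1/2$.
2. For $p=o(n)$, the recovered fraction tends to one half. This is exactly the fraction for which credible intervals have their nominal coverage.
3. Outside the boundary, universal transfer fails, even over matrices whose eigenvalues lie in an arbitrarily short fixed interval.

The conversion multiplies a square root of the draw by a random matrix. The law of this matrix does not depend on the data, the class or the loss. Regenerating a sample from a Wishart matrix by a random rotation is classical; see Dharamshi et al. (2025). Our task is to do this when the Wishart matrix is seen only through posterior noise. The construction was suggested by the duality of Kaneko (1993) between Selberg-type integrals and hypergeometric polynomials of matrix argument. The converse uses Schwinger–Dyson equations from random matrix theory. We prove the identities needed from both sources.

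Section 2 defines the procedure. Section 3 states the results on convergence rates, interval estimation and sharpness, and Section 4 concludes. All proofs are in the supplementary material that follows.

## 2 Post-Processed Posterior

Write $W_p(d,\Psi)$ for the Wishart law with mean $d\Psi$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\mathbb X_n=(X_1,\dots,X_n)^T$.

The initial prior has density proportional to $|\Sigma|^{-\nu_0/2}\exp\{-\operatorname{tr}(\Sigma^{-1}B_0)/2\}$, where $\nu_0$ is an integer and $B_0\ge0$. The initial posterior $\pi^i$ is given by
$$\Sigma^{-1}\mid\mathbb X_n\sim W_p(p+b,\Lambda^{-1}),\qquad \Lambda=B_0+\mathbb X_n^T\mathbb X_n,\qquad b=n+\nu_0-2p-1. \tag{1}$$
We assume throughout that $\Lambda>0$ and $b/n\to\beta\in(0,\infty)$. The choice $\nu_0=2p+3$, $B_0=I_p$ of Lee, Lee and Lee (2020) has $\beta=1$. The Jeffreys prior has $B_0=0$ and $b=n-p$.

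For $\gamma,\mu\in[0,1)$, define
$$\Delta(\gamma,\mu,\beta)=\{(1-\gamma)(1-\mu)(1+\beta)\}^{1/3}-(\gamma\mu\beta)^{1/3}-1. \tag{2}$$
This function decreases in $\gamma$ and $\mu$. It is negative when $\gamma+\mu\ge1$, because then $(1-\gamma)(1-\mu)(1+\beta)<1+\gamma\mu\beta$.

Suppose $\Delta(\gamma,\mu,\beta)>0$. Call a sequence $(p,m)$ *standard* if $p/n\to\gamma>0$, $m/n\to\mu>0$, $\gamma\ne\mu$ and $n-p-m$ is odd. Put
$$k=p\wedge m,\qquad l=p\vee m,\qquad q=\frac{n-p-m-1}2,\qquad \zeta=\frac{l-k-1}2 .$$
Lemma S.1 shows that the rational function
$$Z(w)=\frac{(\gamma+w)(\mu+w)(\beta-w)}{w(1+w)} \tag{3}$$
has four critical values $0<x_1<x_2<x_3<x_4$. Fix disjoint compact intervals $I_1,I_2\subset(0,\infty)$ whose interiors contain $[x_1,x_2]$ and $[x_3,x_4]$, respectively. Draw $(r,t)\in I_1^k\times I_2^q$ from the density proportional to
$$\prod_i r_i^{\zeta}\prod_{i<j}|r_i-r_j|\;\prod_a t_a^{b+l}e^{-nt_a}\prod_{a<a'}(t_a-t_{a'})^4\;\prod_{i,a}(t_a-r_i). \tag{4}$$
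This density is log-concave once the coordinates are ordered. The *mixing matrix* is
$$M=U\operatorname{diag}\{(nr_1)^{1/2},\dots,(nr_k)^{1/2}\}V^T\in\mathbb R^{m\times p},$$
where $U$ and $V$ are independent uniform orthonormal $k$-frames in $\mathbb R^m$ and $\mathbb R^p$.

For general $p\le\gamma n$ and $m\le\mu n$, we take a slightly larger standard pair that still has $\Delta>0$, and use the upper left $m\times p$ corner of its mixing matrix.

Let $\delta$ be any procedure based on $m$ observations. Its post-processed posterior is sampled as follows.

**Step 1. (Initial posterior)** Draw $\Sigma$ from (1).

**Step 2. (Post-processing)** Draw $M$ independently and return
$$f_\delta(\Sigma)=\delta(M\Sigma^{1/2}). \tag{5}$$

The extra randomization is only a convenience. Section S.4 shows that a deterministic map reproduces any randomized map up to an arbitrarily small total variation error.

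## 3 Properties of the Post-Processed Posterior

### 3.1 Minimax convergence rates

Let $O_{m,p}$ be the upper left $m\times p$ corner of a uniformly distributed $n\times n$ orthogonal matrix. Below, the positive constants $c$ and $C$ depend only on $(\gamma,\mu,\beta)$ and the fixed choices in Section 2.

**Theorem 3.1.** *Suppose $\Delta(\gamma,\mu,\beta)>0$. For all large $n$, all $p\le\gamma n$, all $m\le\mu n$ and every $\Lambda>0$, a draw $\Sigma$ from (1) satisfies*
$$\big\|\operatorname{Law}(M\Sigma^{1/2})-\operatorname{Law}(O_{m,p}\Lambda^{1/2})\big\|_{TV}\le e^{-cn}. \tag{6}$$
*In particular, if $B_0=0$, the unconditional law of $M\Sigma^{1/2}$ is within $e^{-cn}$ of the law of $m$ independent $N_p(0,\Sigma_0)$ observations, for every $\Sigma_0>0$.*

No bound on the condition number of $\Sigma_0$ is needed. A nonzero prior scale enters only through
$$\xi=n^{-1}\|\Sigma_0^{-1/2}B_0\Sigma_0^{-1/2}\|_F^2 .$$
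For example, $\xi\le p/(nM_1^2)$ if $B_0=I_p$ and $\lambda_{\min}(\Sigma_0)\ge M_1$.

For a loss $L$, the P-risk of Lee and Lee (2018), applied to a post-processing map $f$, is
$$\mathcal R(\Sigma_0,f)=E_{\Sigma_0}E^{\pi^i}[L\{\Sigma_0,f(\Sigma)\}\mid\mathbb X_n].$$

**Theorem 3.2.** *Under the conditions of Theorem 3.1, let $\delta$ be any procedure and $L$ any loss with values in $[0,1]$. For every $\Sigma_0>0$,*
$$\mathcal R(\Sigma_0,f_\delta)\le 2e^{C\xi}\big[E_{\Sigma_0}L^2\{\Sigma_0,\delta(\mathbb X_m)\}\big]^{1/2}+e^{-cn}.$$
*If $B_0=0$, then $|\mathcal R(\Sigma_0,f_\delta)-E_{\Sigma_0}L\{\Sigma_0,\delta(\mathbb X_m)\}|\le e^{-cn}$.*

Take $L$ to be the indicator that the error exceeds a given radius. On any class where $\xi$ is bounded, every convergence rate of $\delta$ is then a contraction rate of its post-processed posterior. Conversely, a post-processed draw is a randomized estimator based on $n$ observations, so it cannot beat the minimax rate.

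Thus post-processed posteriors attain the minimax contraction rate whenever a constant factor in sample size does not change that rate. Since $f_\delta$ does not depend on the class or the loss, adaptation transfers too. Consistency of support recovery and of tests transfers in the same way.

The next theorem puts no restriction on $p$.

**Theorem 3.3.** *Suppose $\Delta(\gamma,\mu,\beta)>0$, $m\le\mu n$ and $B_0\le K_0\Sigma_0$. Let $H_1,\dots,H_J$ be fixed matrices of full column rank, each with $p$ rows and at most $\gamma n$ columns. Let $\delta_1,\dots,\delta_J$ be any procedures. There is a randomized map $f=(f_1,\dots,f_J)$, not depending on $\Sigma_0$, such that for all large $n$ and all measurable sets $E_j$,*
$$E_{\Sigma_0}\pi^i\{f_j(\Sigma)\in E_j\text{ for some }j\mid\mathbb X_n\}
\le 2e^{CK_0^2}\sum_{j=1}^J P_{\Sigma_0}\{\delta_j(\mathbb X_mH_j)\in E_j\}^{1/2}+Je^{-cn}.$$

The sets $E_j$ may depend on $\Sigma_0$. The theorem therefore covers procedures analyzed by a union bound over as many as $e^{cn/2}$ low-dimensional marginals.

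As an illustration, consider $k_0$-banded covariances with eigenvalues in $[M_1,M_0]$. Let $B_0=I_p$, $p\to\infty$ and $k_0+\log p=o(n)$. Divide the coordinates into consecutive blocks of length $k_0$, and let $\delta_j$ be the sample covariance of two adjacent blocks. With $m\asymp n$, its error is at most a constant multiple of $\{(k_0+\log p)/n\}^{1/2}$ with probability at least $1-p^{-4}$. Assembling the outputs into a block tridiagonal matrix multiplies the largest error by at most three. Taking a nearest matrix in the class multiplies it by at most two. The resulting posterior contracts at this rate, without the factor $\log k_0$ in the bound of Lee, Lee and Lee (2020).

### 3.2 Interval estimation

Let $\phi$ be a real functional, which may depend on $n$. We assume that it has an asymptotically linear estimator.

**A1.** There are deterministic symmetric matrices $A_n\ne0$, which may depend on $\Sigma_0$, such that
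$$\delta(\mathbb X_m)=\phi(\Sigma_0)+\operatorname{tr}\{A_n(\mathbb X_m^T\mathbb X_m/m-\Sigma_0)\}+o_P(s_nn^{-1/2}),\qquad s_n^2=2\|\Sigma_0^{1/2}A_n\Sigma_0^{1/2}\|_F^2 .$$

The estimator need not be the plug-in estimator. For example, Koltchinskii (2021) obtains efficient bias-reduced estimators through such an expansion. His functionals are $\operatorname{tr}\{h(\Sigma)D\}$, where $D$ has bounded nuclear norm, $\Sigma_0$ and $\Sigma_0^{-1}$ are bounded, $p\le n^a$ for some $a<1$, and $h$ has smoothness greater than $1/(1-a)$.

Let $\hat\phi_n=\phi(\Sigma_0)+\operatorname{tr}\{A_n(\Lambda/n-\Sigma_0)\}$ be the corresponding linear statistic of the full sample.

**Theorem 3.4.** *Suppose that $m/n\to\mu\in(0,1)$, that the left side of (6) tends to zero, that $\xi\to0$ and that A1 holds. Then the posterior law of*
$$n^{1/2}\{f_\delta(\Sigma)-\hat\phi_n\}/s_n$$
*converges weakly, in probability, to $N\{0,(1-\mu)/\mu\}$. The coverage of the equal-tailed $1-\alpha$ credible interval tends to $2\Phi[z_{\alpha/2}\{(1-\mu)/\mu\}^{1/2}]-1$.*

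*If $p=o(n)$ and $\beta=1$, then $m$ and $M$ can be chosen so that $\mu=1/2$ and the left side of (6) tends to zero. For this choice the limit law is $N(0,1)$, the coverage tends to $1-\alpha$, and the length is $2z_{\alpha/2}s_nn^{-1/2}\{1+o_P(1)\}$.*

Each draw carries half of the sample, but the interval has the length appropriate to the full sample. The mechanism is that of half-sampling (Hartigan 1969), with a random rotation in place of a random subset.

### 3.3 Sharpness of the boundary

For $0<M_1<M_0$, let $\mathcal C_p(M_0,M_1)=\{\Sigma:M_1I_p\le\Sigma\le M_0I_p\}$.

**Theorem 3.5.** *Suppose $p/n\to\gamma\in(0,1)$, $m/n\to\mu\in(0,1)$, $\|B_0\|=O(1)$ and $\Delta(\gamma,\mu,\beta)<0$. For any $0<M_1<M_0$, there are classes $\mathcal C_n\subset\mathcal C_p(M_0,M_1)$, zero–one losses $L_n$ and procedures $\delta_n$ such that*
$$\sup_{\Sigma_0\in\mathcal C_n}E_{\Sigma_0}L_n\{\Sigma_0,\delta_n(\mathbb X_m)\}\to0,
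\qquad
\inf_f\sup_{\Sigma_0\in\mathcal C_n}\mathcal R(\Sigma_0,f)\to1 .$$
*The infimum is over all measurable, possibly randomized, post-processing maps.*

Theorems 3.1 and 3.5 together give a zero–one law for the Le Cam deficiency.

**Corollary 3.6.** *Let $B_0=0$, $p/n\to\gamma\in(0,1)$ and $m/n\to\mu\in(0,1)$. For any class $\mathcal C\supset\mathcal C_p(M_0,M_1)$ of positive definite matrices,*
$$\inf_f\sup_{\Sigma_0\in\mathcal C}\big\|\operatorname{Law}_{\Sigma_0}\{f(\Sigma)\}-N_p(0,\Sigma_0)^{\otimes m}\big\|_{TV}\longrightarrow
\begin{cases}0,&\Delta(\gamma,\mu,\beta)>0,\\ 1,&\Delta(\gamma,\mu,\beta)<0.\end{cases}$$

For $\beta=1$, the boundary is the curve
$$2(1-\gamma)(1-\mu)=\{1+(\gamma\mu)^{1/3}\}^3 .$$
The recoverable fraction $\mu$ tends to $1/2$ as $\gamma\to0$. It is about $0.38$, $0.26$ and $0.07$ at $\gamma=0.001$, $0.01$ and $0.1$, and it vanishes at $\gamma=1/2$. For the Jeffreys prior it vanishes at $\gamma=(3-\sqrt5)/2$.

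The same formula covers maps that process $s$ independent draws jointly. The sum of their inverses is sufficient for $\Lambda$ and has law $W_p\{s(p+b),\Lambda^{-1}\}$. One therefore replaces $\beta$ by $s\beta+(s-1)\gamma$.

## 4 Conclusion

For $p/n\to\gamma\in(0,1)$, the equation $\Delta=0$ separates the regime in which post-processing an inverse-Wishart posterior reproduces every procedure based on $m$ observations from the regime in which it does not. Inside the boundary, a new covariance structure or loss requires no new posterior analysis.

The results have three limitations. They justify the maps (5), and do not assert that a simpler map, such as a metric projection, is always optimal. Particular problems remain solvable outside the boundary, as Theorem 3.3 shows. Finally, we have not treated the critical case $\Delta=0$, and the converse is proved only for $0<\gamma<1$.

## Supplementary Material

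Sections S.1–S.3 prove Theorem 3.1. There we write $\kappa=\gamma\wedge\mu$ and $\lambda=\gamma\vee\mu$. For a standard sequence, $0<\kappa<\lambda$ and $\kappa+\lambda<1$.

### S.1 The limiting measures

The equation $Z(w)=z$ is the cubic equation
$$C_z(w):=(w+\kappa)(w+\lambda)(w-\beta)+zw(w+1)=0 .$$
As $z$ varies, $C_z$ runs through all monic cubics with prescribed values at $0$ and $-1$. Equivalently, it runs through all monic cubics whose roots satisfy
$$w_0w_1w_2=\kappa\lambda\beta,\qquad \prod_{j=0}^2(1+w_j)=(1-\kappa)(1-\lambda)(1+\beta). \tag{S1}$$
For positive roots, Hölder's inequality gives $\prod_j(1+w_j)^{1/3}\ge1+\prod_jw_j^{1/3}$. Hence
$$\text{if some }C_z\text{ has three positive roots, counted with multiplicity, then }\Delta\ge0. \tag{S2}$$

**Lemma S.1.** *Suppose $\Delta>0$ and $0<\kappa<\lambda$. Then $Z$ has critical values $0<x_1<x_2<x_3<x_4$. There are measures $\rho_*$ on $[x_1,x_2]$ and $\sigma_*$ on $[x_3,x_4]$, with bounded densities and masses $\kappa$ and $1-\kappa-\lambda$, that have the following properties. Define*
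$$U_1(x)=\frac{\lambda-\kappa}2\log x+\int\log|x-y|\,(\rho_*+\sigma_*/2)(dy),$$
$$U_2(x)=(\beta+\lambda)\log x-x+\int\log|x-y|\,(\rho_*+2\sigma_*)(dy).$$
*The maximizers of $U_1$ on $(0,x_3)$ form exactly the interval $[x_1,x_2]$. Those of $U_2$ on $(x_2,\infty)$ form exactly $[x_3,x_4]$. Moreover, $\int x(z-x)^{-1}\rho_*(dx)$ is the root of $C_z$ that tends to zero as $z\to\infty$.*

*Proof.* **Critical values.** Put $u=(\kappa\lambda\beta)^{1/3}$. Since $\Delta>0$, there is $s>1$ such that $u/s$, $u$ and $us$ satisfy (S1). Thus some real $C_z$ has three distinct positive roots.

For $z\le0$, there is one root in each of $(-1,-\lambda]$, $[-\kappa,0)$ and $[\beta,\infty)$. So the value of $z$ just found is positive, and its roots lie in $(0,\beta)$. By Rolle's theorem, $Z$ has two critical points $v_2<v_3$ in $(0,\beta)$. It also has a local maximum at some $v_1\in(-\lambda,-\kappa)$ and a local minimum at some $v_4<-1$.

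A rational function of degree three has only four critical points, so these are all of them, and they are simple. Put $x_j=Z(v_j)>0$. Since $Z(0+)=\infty$, we have $x_2<x_3$. For $z\in[x_2,x_3]$, all three roots lie in $(0,\beta)$, which forces $x_1<x_2$ and $x_3<x_4$. For real $z$, non-real roots occur exactly on $(x_1,x_2)\cup(x_3,x_4)$.

**Branches.** On the upper half-plane, the roots are three analytic functions, continuous up to the real line. Label them so that $w_0\to0$, $w_1\to-1$ and $w_2\sim-z$ at infinity. None takes a real value in the open half-plane. Their expansions at infinity then show that
$$\operatorname{Im}w_0<0,\qquad \operatorname{Im}w_1>0,\qquad \operatorname{Im}w_2<0 .$$

On $(x_2,\infty)$, the branch $w_0$ is the real inverse of $Z$ restricted to $(0,v_2)$. On $(x_1,x_2)$ the only real root exceeds $v_3$, while $w_0(x_2)=v_2$. So $w_0$ is non-real throughout $(x_1,x_2)$. The signs above now give:

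- on $(x_1,x_2)$, $w_1=\bar w_0$ and $w_2$ is real;
- on $(x_3,x_4)$, $w_1=\bar w_2$ and $w_0$ is real.

Following the roots along the negative axis gives $(w_0,w_1,w_2)=(-\kappa,-\lambda,\beta)$ at $z=0$. Hence $w_1<w_0$ on $(0,x_1)$. The behaviour at infinity gives $w_2<w_1$ on $(x_4,\infty)$. On $(x_2,x_3)$ the branch $w_1$ is increasing, because $\operatorname{Im}w_1>0$ above the axis. It is therefore the middle root, and $w_0<w_1<w_2$ there.

**Measures.** Let $\rho_*$ have density $-\operatorname{Im}w_0(x)/(\pi x)$ and let $\sigma_*$ have density $-\operatorname{Im}w_2(x)/(\pi x)$. Vieta's formula gives $w_0+w_1+w_2=\beta-\kappa-\lambda-z$. By reflection and Cauchy's formula,
$$w_0(z)=\int\frac{x\,\rho_*(dx)}{z-x},\qquad w_2(z)=-z+\beta+1-\kappa-\lambda+\int\frac{x\,\sigma_*(dx)}{z-x}.$$
Evaluation at $z=0$ gives the stated masses.

With the Stieltjes transforms $G_\rho$ and $G_\sigma$ of these measures,
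$$w_0=zG_\rho-\kappa,\qquad w_1=-\lambda-zG_\rho-zG_\sigma,\qquad w_2=\beta-z+zG_\sigma .$$
Therefore, away from the four endpoints,
$$2xU_1'(x)=\operatorname{Re}(w_0-w_1),\qquad xU_2'(x)=\operatorname{Re}(w_2-w_1).$$
Both potentials are continuous. The relations between the branches now identify their maximizers. ∎

### S.2 Confinement of the particles

Fix compact intervals $J_1,J_2$ in the interiors of $I_1,I_2$, whose interiors contain $[x_1,x_2]$ and $[x_3,x_4]$, respectively.

**Lemma S.2.** *Under (4), the measure $n^{-1}\sum_i\delta_{r_i}$ converges weakly in probability to $\rho_*$. Moreover, for large $n$,*
$$\epsilon_n:=P\{(r,t)\notin J_1^k\times J_2^q\}\le e^{-cn}.$$

*Proof.* We adapt the usual large deviation argument for log-gases (Anderson, Guionnet and Zeitouni 2010, Section 2.6).

Write $\langle\rho,\sigma\rangle=\iint\log|x-y|\,\rho(dx)\sigma(dy)$. Consider the weakly compact set of pairs of measures on $I_1$ and $I_2$ with masses $\kappa$ and $1-\kappa-\lambda$. On it, define the upper semicontinuous function
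$$\mathcal E(\rho,\sigma)=\tfrac12\Big[\langle\rho,\rho\rangle+\langle\sigma,\sigma\rangle+\langle\rho,\sigma\rangle+(\lambda-\kappa)\!\int\!\log x\,d\rho+\!\int\!\{(\beta+\lambda)\log x-x\}\,d\sigma\Big].$$
Put $\mathcal E_*=\mathcal E(\rho_*,\sigma_*)$. For a pair of finite energy, let $\rho'=\rho-\rho_*$ and $\sigma'=\sigma-\sigma_*$. Then
$$\mathcal E(\rho,\sigma)-\mathcal E_*=\int U_1\,d\rho'+\tfrac12\int U_2\,d\sigma'+\tfrac14\{\langle\rho',\rho'\rangle+\langle\sigma',\sigma'\rangle+\langle\rho'+\sigma',\rho'+\sigma'\rangle\}.$$
The two integrals are nonpositive by Lemma S.1. The logarithmic kernel is strictly negative definite on compactly supported signed measures of mass zero and finite energy. Thus $(\rho_*,\sigma_*)$ is the unique maximizer.

Apply Jensen's inequality with independent coordinates drawn from the normalized $\rho_*$ and $\sigma_*$. It shows that the integral of (4) is at least $\exp\{n^2\mathcal E_*-o(n^2)\}$.

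Let $\mathcal E_K$ be obtained by replacing $\log|x-y|$ with $\log|x-y|\vee(-K)$. It is continuous and decreases to $\mathcal E$ as $K\to\infty$. Uniformly in $(r,t)$, the logarithm of (4) is at most $n^2\mathcal E_K+o(n^2)$, evaluated at the empirical measures scaled to the prescribed masses. Outside any open neighbourhood of the maximizer, compactness gives $\sup\mathcal E_K<\mathcal E_*$ for some $K$. Hence the pair
$$\Big(n^{-1}\sum_i\delta_{r_i},\ 2n^{-1}\sum_a\delta_{t_a}\Big)$$
leaves any fixed weak neighbourhood of $(\rho_*,\sigma_*)$ with probability at most $e^{-c'n^2}$, for some $c'>0$. The same holds after deleting one particle.

Given the other particles, $r_1$ has density proportional to $e^{nU_{1,n}}$ on $I_1$. Here $U_{1,n}$ is $U_1$ with the empirical measures of the other particles in place of $\rho_*,\sigma_*$, and $\zeta/n$ in place of $(\lambda-\kappa)/2$.

Let $u_1=\max_{I_1}U_1$, and choose $\eta>0$ such that $U_1\le u_1-3\eta$ on $I_1\setminus J_1$. If the empirical measures lie in a small enough neighbourhood, then for large $n$,
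$$\sup_{I_1\setminus J_1}U_{1,n}\le u_1-2\eta,\qquad \frac1{x_2-x_1}\int_{x_1}^{x_2}U_{1,n}(x)\,dx\ge u_1-\eta .$$
For the first bound, truncate the logarithm and use equicontinuity; for large $K$ the truncation does not change $U_1$ on $I_1\setminus J_1$. For the second, use the continuity of $y\mapsto\int_{x_1}^{x_2}\log|x-y|\,dx$.

By Jensen's inequality, the conditional probability that $r_1\notin J_1$ is then at most $Ce^{-\eta n}$. The same argument with $U_2$ applies to $t_1$. A union bound finishes the proof. ∎

### S.3 Proof of Theorem 3.1

We need two identities. For a function $F$ of a symmetric $k\times k$ matrix $R$, define the symmetric gradient $\nabla F=(\partial_{ij}F)$ by $dF=\operatorname{tr}(\nabla F\,dR)$. Put $N=b+k+l$ and
$$(\mathcal DF)_{ij}=\sum_{u,v}R_{uv}\,\partial_{iu}\partial_{vj}F,\qquad \mathcal MF=2\mathcal DF+(NI-R)\nabla F+qFI .$$

**Lemma S.3.** *Let $F$ be smooth with compact support, and let $g(\Theta)=E_\Theta F(R)$, where $R\sim W_k(N,\Theta)$. Then*
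$$(I-\Theta)\nabla g+qgI=E_\Theta\,\mathcal MF(R).$$

*Proof.* By Fourier inversion, it suffices to take $F=e^{-\operatorname{tr}(TR)}$ with $T$ symmetric and purely imaginary. Then $g=|I+2\Theta T|^{-N/2}$, $\nabla F=-TF$ and $\mathcal DF=TRT\,F$. Also,
$$E_\Theta(RF)=N(\Theta^{-1}+2T)^{-1}g,\qquad \nabla g=-NT(I+2\Theta T)^{-1}g .$$
These formulas give $\nabla g=E_\Theta(2\mathcal DF+N\nabla F)$ and $\Theta\nabla g=E_\Theta(R\nabla F)$. Subtract the second from the first. ∎

The operator $\mathcal M$ is orthogonally equivariant. Suppose $F$ depends only on the eigenvalues $r_i$, and write $F_i=\partial F/\partial r_i$. At a diagonal $R$, the matrix $\mathcal MF$ is diagonal by sign symmetry. The second derivative of $F$ in the direction $e_ie_j^T+e_je_i^T$ is $2(F_i-F_j)/(r_i-r_j)$. So the diagonal entries are
$$\mathcal M_iF=2r_iF_{ii}+(N-r_i)F_i+\sum_{j\ne i}r_j\frac{F_i-F_j}{r_i-r_j}+qF. \tag{S3}$$
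Up to scaling, these are the operators for ${}_1F_1$ in Muirhead (1982, Section 7.5).

**Lemma S.4.** *Let $P=\prod_{a\le q,\,j\le k}(t_a-r_j)$ and $\varpi=\prod_at_a^{N-k}e^{-t_a}\prod_{a<a'}(t_a-t_{a'})^4$. Then*
$$\varpi\,\mathcal M_iP=-\sum_{a=1}^q\frac{\partial}{\partial t_a}\Big(\frac{t_a}{t_a-r_i}P\varpi\Big).$$

*Proof.* Put $u_a=1/(t_a-r_i)$. From (S3),
$$\frac{\mathcal M_iP}P=2r_i\sum_{a\ne a'}u_au_{a'}-(N-r_i)\sum_au_a-\sum_au_a\sum_{j\ne i}\frac{r_j}{t_a-r_j}+q .$$
On the other hand, $(P\varpi)^{-1}\sum_a\partial_{t_a}(t_au_aP\varpi)$ equals
$$\sum_a\Big[u_a+t_au_a\Big\{\sum_{j\ne i}\frac1{t_a-r_j}+\frac{N-k}{t_a}-1+\sum_{a'\ne a}\frac4{t_a-t_{a'}}\Big\}\Big].$$
Symmetrize the last sum and substitute
$$\frac{t_a}{t_a-r_j}=1+\frac{r_j}{t_a-r_j},\qquad \frac{t_au_a-t_{a'}u_{a'}}{t_a-t_{a'}}=-r_iu_au_{a'} .$$
The result is $-\mathcal M_iP/P$. ∎

We now prove the theorem in four steps.

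**Step 1. Reduction to eigenvalues.** The law of $M$ is invariant under left and right orthogonal multiplication. Hence $M\Sigma^{1/2}$ has the law of $MT$ for any factorization $\Sigma=T^TT$. This reduces (6) to the case $\Lambda=I$.

Take $T$ upper triangular. A corner of $MT$ is then the product of the corresponding corners of $M$ and $T$. A leading principal block of $\Sigma$ again satisfies (1), with the same $b$. So it suffices to treat standard sequences.

Both matrices in (6) are now left and right invariant, and we only need to compare their squared singular values. Those of $O_{m,p}$ have the Jacobi law $\mathsf J$, with density proportional to
$$\prod_i\theta_i^\zeta(1-\theta_i)^q\prod_{i<j}(\theta_j-\theta_i),\qquad 0<\theta_1<\dots<\theta_k<1$$
(Muirhead 1982, Section 3.3).

Let $R$ be the smaller of the matrices $MM^T$ and $M^TM$. The squared singular values of $M\Sigma^{1/2}$ are distributed as the eigenvalues of $\Theta$, where
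$$\Theta^{-1}\mid R\sim W_k(k+b,R^{-1}). \tag{S4}$$
For $p\le m$, take $\Theta=R^{1/2}\Sigma R^{1/2}$. For $m<p$, take $\Theta=M\Sigma M^T$ and use the following fact (Muirhead 1982, Theorem 3.2.11). If $H$ is a $p\times d$ matrix of rank $d$, then (1) implies
$$(H^T\Sigma H)^{-1}\sim W_d\{d+b,(H^T\Lambda H)^{-1}\}. \tag{S5}$$

**Step 2. An approximate differential equation.** From here on, multiply $r$ and $t$ by $n$, so that the $r_i$ are the eigenvalues of $R$. For $j=1,2$, choose a smooth function $\chi_j$ with values in $[0,1]$ that equals one near $J_j$ and is supported in the interior of $I_j$. Reweight (4) by $\chi(r)\psi(t)$, where
$$\chi(r)=\prod_i\chi_1(r_i/n),\qquad \psi(t)=\prod_a\chi_2(t_a/n).$$
This changes the law by at most $\epsilon_n$ in total variation. Since $N-k=b+l$, the matrix $R$ now has density $|R|^\zeta F(R)$, where
$$F=\chi F^0,\qquad F^0(r)=\mathrm{const}\cdot\int\psi P\varpi\,dt .$$
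The function $F$ is smooth, invariant and compactly supported.

Lemma S.4 and integration by parts give
$$\mathcal M_iF^0=\mathrm{const}\cdot\int\sum_a\frac{\partial\psi}{\partial t_a}\,\frac{t_a}{t_a-r_i}\,P\varpi\,dt .$$
Every term of $\mathcal M_iF-\chi\mathcal M_iF^0$ contains a derivative of $\chi$ or a divided difference of its first derivatives. Hence $\mathcal M_iF$ is the integral of $\mathrm{const}\cdot P\varpi$ against a function that vanishes on $(nJ_1)^k\times(nJ_2)^q$ and outside $(nI_1)^k\times(nI_2)^q$.

That function is bounded by a constant. Indeed, the first derivatives of the cutoffs are $O(n^{-1})$, while their second derivatives and the divided differences are $O(n^{-2})$. All $r_i$ and $t_a$ are $O(n)$, and $t_a-r_i\ge cn$. Consequently,
$$\int|R|^\zeta\|\mathcal MF\|_F\,dR\le Cn\epsilon_n. \tag{S6}$$

Let $p_1(\Theta\mid R)$ be the density of $\Theta$ in (S4), and let $p_2(R\mid\Theta)$ be the density of $W_k(N,\Theta)$. Comparing their formulas gives
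$$|R|^\zeta p_1(\Theta\mid R)=c_n|\Theta|^\zeta p_2(R\mid\Theta) \tag{S7}$$
for a constant $c_n$. So $\Theta$ has density $c_n|\Theta|^\zeta g(\Theta)$, with $g$ as in Lemma S.3. Its ordered eigenvalues have density $g\omega$, where
$$\omega(\theta)=\mathrm{const}\cdot\prod_i\theta_i^\zeta\prod_{i<j}(\theta_j-\theta_i),\qquad0<\theta_1<\dots<\theta_k<\infty .$$
Put $e_i=(1-\theta_i)\,\partial g/\partial\theta_i+qg$. Lemma S.3, (S6) and (S7) yield
$$\int\Big(\sum_ie_i^2\Big)^{1/2}\omega\,d\theta\le Cn\epsilon_n. \tag{S8}$$

**Step 3. Eigenvalues above one.** Integrate $e_k\omega$ by parts in $\theta_k$ over $(1\vee\theta_{k-1},\infty)$. At the lower endpoint, $(\theta_k-1)\omega=0$. At infinity, $g=O(|\Theta|^{-N/2})$, so $\theta_kg\omega=O(\theta_k^{-(b+1)/2})$. Both boundary terms therefore vanish. Since $\zeta\ge0$, the function $\omega$ is nondecreasing in $\theta_k$, and
$$\int_{\theta_k>1}e_k\omega\,d\theta=\int_{\theta_k>1}g\,\big[q\omega+\partial_{\theta_k}\{(\theta_k-1)\omega\}\big]d\theta\ \ge\ q\,P(\theta_k>1).$$
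As $q\ge cn$, (S8) gives $P(\theta_k>1)\le C\epsilon_n$.

**Step 4. Eigenvalues below one.** On $\{\theta_k<1\}$, write $g\omega\,d\theta=h\,d\mathsf J$, so that $h$ is a constant multiple of $g\prod_i(1-\theta_i)^{-q}$. Use the coordinates $y_i=-\log(1-\theta_i)$. Then $(\partial h/\partial y_i)\,d\mathsf J=e_i\omega\,d\theta$, and (S8) gives
$$\int|\nabla_yh|\,d\mathsf J\le Cn\epsilon_n .$$
In these coordinates, $\mathsf J$ has density proportional to
$$\prod_i(1-e^{-y_i})^\zeta e^{-(q+1)y_i}\prod_{i<j}e^{-y_i}\{1-e^{-(y_j-y_i)}\}$$
on the convex set $0<y_1<\dots<y_k$. This density is log-concave.

The Cheeger inequality for log-concave probability measures (Kannan, Lovász and Simonovits 1995; Bobkov 1999) states that, for locally Lipschitz $h$ and an absolute constant $C$,
$$\int\Big|h-\int h\,d\mathsf J\Big|\,d\mathsf J\le C\Big(\int|y|^2\,d\mathsf J\Big)^{1/2}\int|\nabla_yh|\,d\mathsf J .$$
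Under $\mathsf J$, the product $\prod_i(1-\theta_i)$ is distributed as a product of independent $\mathrm{Beta}\{(n-l-i+1)/2,\ l/2\}$ variables, $1\le i\le k$. All their parameters lie between $cn$ and $n$. Since $|y|\le\sum_iy_i$, we get $\int|y|^2d\mathsf J\le Cn^2$.

By Step 3, $\int h\,d\mathsf J=1-O(\epsilon_n)$. The distance in (6) is therefore at most $Cn^2\epsilon_n$, and Lemma S.2 proves (6).

Finally, let $B_0=0$. Given the data, $O_{m,p}\Lambda^{1/2}$ has the law of the first $m$ rows of $O\mathbb X_n$, where $O$ is uniform on the orthogonal group. Unconditionally, these rows are independent $N_p(0,\Sigma_0)$ vectors. ∎

### S.4 Proofs of Theorems 3.2–3.4

We use standard bounds for an $n\times p$ matrix $G$ of independent standard normal variables, with $p\le\gamma n$ and $\gamma<1$ (Davidson and Szarek 2001; Chen and Dongarra 2005). Its singular values lie in $[\sqrt n-\sqrt p-u,\ \sqrt n+\sqrt p+u]$ with probability at least $1-2e^{-u^2/2}$. Every fixed moment of $\|n(G^TG)^{-1}\|$ is bounded for large $n$.

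**Lemma S.5.** *Let $p\le\gamma n$ with $\gamma<1$. For large $n$, the density $\varrho$ of the law of $\Lambda$ with respect to $W_p(n,\Sigma_0)$ satisfies*
$$\int\varrho^2\,dW_p(n,\Sigma_0)\le\exp(C\xi+e^{-cn}).$$

*Proof.* By a linear transformation, take $\Sigma_0=I$, so that $\|B_0\|_F^2=n\xi$. With $n_*=n-p-1$,
$$\varrho^2(W)=e^{\operatorname{tr}B_0}\,|I-B_0W^{-1}|^{n_*}\,1\{W>B_0\}\le\exp\{\operatorname{tr}B_0-n_*\operatorname{tr}(B_0W^{-1})\}.$$
Write $W=G^TG$. Let $c_0=(1-\sqrt\gamma)^2/2$, $h(x)=1/(x\vee c_0n)$ and $\varphi(G)=\operatorname{tr}\{B_0h(G^TG)\}$. Then $\varphi\le\operatorname{tr}(B_0W^{-1})$.

A Lipschitz scalar function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Apply this to $x\mapsto h(x^2)$ and the symmetric dilation of $G$. It follows that $\varphi$ is $Cn^{-3/2}\|B_0\|_F$-Lipschitz. Gaussian concentration gives
$$E\exp\{-n_*(\varphi-E\varphi)\}\le e^{C\xi}.$$
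Also, $EW^{-1}=I/n_*$ and $E\|W^{-1}-h(W)\|\le e^{-c'n}$. Hence
$$\operatorname{tr}B_0-n_*E\varphi\le ne^{-c'n}\operatorname{tr}B_0\le n^2e^{-c'n}\xi^{1/2}\le\xi+e^{-cn}.$$
Combining the three displays proves the lemma. ∎

*Proof of Theorem 3.2.* Let $\bar L(\Lambda)=E\,L\{\Sigma_0,\delta(O_{m,p}\Lambda^{1/2})\}$, with $\Lambda$ held fixed. By (6), the P-risk differs from $E\bar L(\Lambda)$ by at most $e^{-cn}$. When $B_0=0$, the latter is the risk of $\delta$. In general, apply the Cauchy–Schwarz inequality, Lemma S.5 and Jensen's inequality to $\int\varrho\bar L\,dW_p(n,\Sigma_0)$. ∎

*Proof of Theorem 3.3.* Put $f_j(\Sigma)=\delta_j\{M^{(j)}(H_j^T\Sigma H_j)^{1/2}\}$, where $M^{(j)}$ is a mixing matrix of the appropriate size. By (S5), $H_j^T\Sigma H_j$ is a draw of the form (1), with data $\mathbb X_nH_j$, prior scale $H_j^TB_0H_j$ and the same $b$. The corresponding value of $\xi$ is at most $K_0^2$. Apply Theorem 3.2 to the indicator of $E_j$, and sum over $j$. ∎

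*Proof of Theorem 3.4.* The posterior and $\hat\phi_n$ depend on the data only through $\Lambda$. By Lemma S.5, the total variation distance between the law of $\Lambda$ and $W_p(n,\Sigma_0)$ tends to zero. So we may take $B_0=0$. We may also replace $f_\delta(\Sigma)$ by $\delta$ applied to the first $m$ rows of $O\mathbb X_n$.

Let $\Pi$ be the projection onto the span of the first $m$ rows of $O$. By A1, the normalized variable in the theorem equals $T(\Pi)+o_P(1)$, where
$$T(\Pi)=n^{1/2}s_n^{-1}\operatorname{tr}\{A_n\mathbb X_n^T(\Pi/m-I/n)\mathbb X_n\}.$$
Take an independent copy $\Pi'$ and real numbers $u,u'$. Given $\Pi$ and $\Pi'$, the variable $uT(\Pi)+u'T(\Pi')$ is a quadratic form in standard normal variables. Its matrix is
$$n^{1/2}s_n^{-1}\,\Gamma\otimes(\Sigma_0^{1/2}A_n\Sigma_0^{1/2}),\qquad \Gamma=u(\Pi/m-I/n)+u'(\Pi'/m-I/n).$$
This matrix has trace zero and spectral norm $O(n^{-1/2})$. Since $\operatorname{tr}(\Pi\Pi')/n\to\mu^2$ in probability, the conditional variance satisfies
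$$n\|\Gamma\|_F^2\to(u^2+u'^2)(1-\mu)/\mu$$
in probability.

Diagonalization and Lyapunov's theorem show that $T(\Pi)$ and $T(\Pi')$ converge jointly to independent $N\{0,(1-\mu)/\mu\}$ variables. For a bounded continuous function $h$, the mean of $E[h\{T(\Pi)\}\mid\mathbb X_n]$ therefore converges to the normal expectation, and its variance tends to zero. This is the two-copy argument of Hoeffding (1952), and it proves the posterior limit.

The same quadratic form argument with $\Gamma=I/n$, after centering, gives $n^{1/2}\{\hat\phi_n-\phi(\Sigma_0)\}/s_n\to N(0,1)$. The statements on coverage and length follow from the convergence of posterior quantiles.

For the last assertion, choose $\mu_j\uparrow1/2$ and $\gamma_j>0$ with $\Delta(\gamma_j,\mu_j,1)>0$. Apply Theorem 3.1 with $m=\lfloor\mu_jn\rfloor$, and let $j\to\infty$ sufficiently slowly with $n$. ∎

*Removing the randomization.* Write $\Sigma=e^s\Gamma$ with $s=\log\Sigma_{11}$. The derivative in $s$ of the log-density of $(s,\Gamma)$ under (1) is $\{\operatorname{tr}(\Sigma^{-1}\Lambda)-p(p+b)\}/2$. Its mean absolute value is at most $\{p(p+b)\}^{1/2}$, for every $\Lambda$.

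Fix $\eta>0$ and write $s=\bar s+\eta u$, with $\bar s\in\eta\mathbb Z$ and $u\in[0,1)$. Replacing $u$ by an independent uniform variable changes the law of $(\Gamma,\bar s,u)$ by at most $\eta\{p(p+b)\}^{1/2}$. Split the binary digits of $u$ into two numbers $u_1$ and $u_2$. The pair $(e^{\bar s+\eta u_1}\Gamma,\ u_2)$ is a deterministic function of $\Sigma$. Its law is within $2\eta\{p(p+b)\}^{1/2}$ of that of a posterior draw together with an independent uniform seed. The number $\eta$ can be taken arbitrarily small.

### S.5 Proof of Theorem 3.5

The loss will ask for a nonnegative definite matrix whose mixed moments with $\Sigma_0$ resemble those of a sample covariance. We show that these moments determine the spectrum of the answer relative to the posterior draw. When $\Delta<0$, no such spectrum exists.

Write $\tau=n^{-1}\operatorname{tr}$. A *word* is a finite product of the indicated matrices.

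**Lemma S.6.** *Let $Y\sim W_p\{d,(nA)^{-1}\}$, where $p/n\to\gamma$ and $(d-p)/n\to\eta>0$. Let $A>0$ and $D_1,\dots,D_s$ be deterministic symmetric matrices of norm at most $K$. For each fixed word $Q$ in $Y^{-1},D_1,\dots,D_s$,*
$$\tau(AQ)=\eta\,\tau(Y^{-1}Q)-\sum_{Q=Q_1Y^{-1}Q_2}\tau(Q_1Y^{-1})\,\tau(Y^{-1}Q_2)+o_P(1),$$
*uniformly in $A$ and the $D_j$. The sum is over the occurrences of $Y^{-1}$ in $Q$.*

*Proof.* The density of $Y$ is proportional to $e^{-H}$, where $2H=n\operatorname{tr}(AY)-(d-p-1)\log|Y|$. Let $v=(Q+Q^T)/2$, viewed as a vector field on symmetric matrices, and let $v'$ be its Jacobian. Two integrations by parts give
$$E\{\operatorname{tr}(v\nabla H)-\operatorname{div}v\}^2=E\{\operatorname{Tr}(v'^2)+\nabla^2H(v,v)\}.$$
For large $n$ there are no boundary terms, because the density vanishes to an order tending to infinity while the poles of $v$ have fixed order.

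The right side is $O(n^2)$. Indeed, $v'$ acts on a space of dimension at most $p^2$, and its norm is bounded by a fixed polynomial in $K$ and $\|Y^{-1}\|$. Also, $2\nabla^2H(v,v)=(d-p-1)\operatorname{tr}\{(Y^{-1}v)^2\}$, and the fixed moments of $\|Y^{-1}\|$ are bounded.

Finally,
$$2\operatorname{div}v=-\sum_{Q=Q_1Y^{-1}Q_2}\big[\operatorname{tr}(Q_1Y^{-1})\operatorname{tr}(Y^{-1}Q_2)+\operatorname{tr}\{Q_1Y^{-1}(Y^{-1}Q_2)^T\}\big].$$
The last trace is $O_P(n)$. Multiplying $\operatorname{tr}(v\nabla H)-\operatorname{div}v$ by $2/n^2$ proves the lemma. ∎

Since $\Delta(\gamma,1-\gamma,\beta)<0$, we can decrease $m$ so that $\gamma+\mu<1$, $\mu\ne\gamma$ and $n-p-m$ is odd, while keeping $\Delta<0$. We take $B_0=0$ until the last paragraph.

**Step 1. An auxiliary experiment.** Put $s=(M_0+M_1)/2$. Draw the true parameter from
$$\Omega_0=\Sigma_0^{-1}\sim W_p\{Dn,(Dns)^{-1}I\}.$$
Choose the fixed integer $D$ so large that $\Sigma_0\in\mathcal C_p(M_0,M_1)$ with probability tending to one.

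Let $W=\mathbb X_n^T\mathbb X_n/n$, and let $\Omega=\Sigma^{-1}$ be the inverse of the posterior draw. The norms of $\Sigma_0^{\pm1}$, $W^{\pm1}$ and $\Omega$ are bounded by a constant with probability tending to one. Let $S\ge0$ be the output of any randomized map applied to $\Sigma$. The joint density shows that
$$\Omega_0\mid W,\Omega,S\sim W_p\big[(D+1)n,\{n(DsI+W)\}^{-1}\big],$$
$$W\mid\Omega_0,\Omega,S\sim W_p\big[n+p+b,\{n(\Omega_0+\Omega)\}^{-1}\big].$$

Apply Lemma S.6 to these two conditional laws. On the event $\|S\|\le K$, for any fixed $K$, we obtain the following relations up to $o_P(1)$, uniformly over the map. For words $Q$ in $\Sigma_0,W,S$,
$$\tau(WQ)=-Ds\,\tau(Q)+(D+1-\gamma)\tau(\Sigma_0Q)-\sum_{Q=Q_1\Sigma_0Q_2}\tau(Q_1\Sigma_0)\tau(\Sigma_0Q_2). \tag{S9}$$
For words $Q$ in $\Omega_0,W^{-1},\Omega,S$,
$$\tau(\Omega Q)=-\tau(\Omega_0Q)+(1+\beta)\tau(W^{-1}Q)-\sum_{Q=Q_1W^{-1}Q_2}\tau(Q_1W^{-1})\tau(W^{-1}Q_2). \tag{S10}$$

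Let $S^*=\mathbb X_m^T\mathbb X_m/n$. For every word $Q$ in two letters, $\tau\{Q(\Sigma_0,S^*)\}$ converges in probability to a constant $\tau_*(Q)$. This follows from the asymptotic freeness of the independent, orthogonally invariant matrices $\Sigma_0$ and $\Sigma_0^{-1/2}S^*\Sigma_0^{-1/2}$ (Collins and Śniady 2006).

Call a deterministic sequence of quadruples $(\Sigma_0,W,\Omega,S)$, indexed by a subsequence of $n$, *$\beta$-regular* if it has the following properties.

(a) The matrices $\Sigma_0^{\pm1},W^{\pm1},\Omega,S$ are nonnegative definite and have bounded norms.

(b) For each word, the errors in (S9) and (S10) tend to zero.

(c) For each word, $\tau\{Q(\Sigma_0,S)\}\to\tau_*(Q)$.

**Step 2. Regular sequences have determined moments.** Consider a $\beta$-regular sequence. By cyclicity, the trace of any word containing $W$ can be written as $\tau(WQ)$. The right side of (S9) has fewer factors $W$. Induction from (c) shows that all mixed moments of $(\Sigma_0,W,S)$ converge. Their limits depend neither on the sequence nor on $\beta$.

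By (a) and uniform polynomial approximation of $1/x$, the same holds for the mixed moments of $(\Omega_0,W^{-1},S)$. Now use (S10) and induction on the number of factors $\Omega$. For each $d\ge1$, we obtain
$$\tau\{(S\Omega)^d\}\to\varphi_d(\beta),$$
where $\varphi_d$ is a polynomial that does not depend on the sequence.

**Step 3. Identification of the polynomials.** Let $\sum_{d\ge1}m_d(\beta)z^{-d}$ be the root of $C_z$ that vanishes at infinity. By Lagrange inversion,
$$m_d(\beta)=\frac1d\,[w^{d-1}]\Big\{\frac{(\gamma+w)(\mu+w)(\beta-w)}{1+w}\Big\}^d ,$$
where $[w^{d-1}]$ extracts a coefficient. This is a polynomial in $\beta$.

Since $\gamma+\mu<1$, we have $\Delta(\gamma,\mu,\beta')>0$ for all large $\beta'$. For such a $\beta'$, run Step 1 with $b=\lceil\beta'n\rceil$ and $S=\Sigma^{1/2}M^TM\Sigma^{1/2}/n$. By Theorem 3.1, the laws of $(\Sigma_0,S)$ and $(\Sigma_0,S^*)$ are within $e^{-cn}$ of each other. So (a)–(c) hold in probability, and a diagonal selection of outcomes gives a $\beta'$-regular sequence.

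The nonzero eigenvalues of $S\Omega$ are the variables $r_i$ in (4). By Lemmas S.1 and S.2, the selection can also ensure that
$$\tau\{(S\Omega)^d\}\to\int x^d\,\rho_*(dx)=m_d(\beta')\qquad\text{for all }d\ge1 .$$
The polynomials $\varphi_d$ and $m_d$ thus agree for all large $\beta'$, so they are equal.

**Step 4. No regular sequence exists when $\Delta<0$.** Suppose one exists. Give mass $1/n$ to each eigenvalue of $\Omega^{1/2}S\Omega^{1/2}$. A subsequence of these measures converges to a compactly supported measure $\rho$ on $[0,\infty)$, whose moments of order $d\ge1$ are $m_d(\beta)$. Since $m_1(\beta)=\gamma\mu\beta>0$, the largest point $x^*$ of its support is positive.

The function $w(z)=\int x(z-x)^{-1}\rho(dx)$ satisfies $C_z\{w(z)\}=0$ for large $z$, and hence for all $z>x^*$. It is positive there, so it takes values in $(0,\beta)$.

The function $Z$ has no critical point in $(0,\beta)$. Such a point would be a positive double root of some $C_z$. By (S1) the third root would also be positive, contradicting (S2). Thus $Z$ maps $(0,\beta)$ bijectively onto $(0,\infty)$, with a real analytic inverse.

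It follows that $w$ continues analytically to a neighbourhood of $x^*$ and is real on the real axis there. By Stieltjes inversion, $\rho$ has no mass near $x^*$. This is a contradiction.

**Step 5. The decision problem.** Enumerate the words in two letters as $Q^{(1)},Q^{(2)},\dots$. Fix $K$ such that $P(\|S^*\|\le K)\to1$. The actions are the matrices $S\ge0$. Set $L_n(\Sigma_0,S)=0$ if
$$\|S\|\le K\qquad\text{and}\qquad\max_{j\le j_n}\big|\tau\{Q^{(j)}(\Sigma_0,S)\}-\tau_*(Q^{(j)})\big|\le1/j_n ,$$
and set $L_n=1$ otherwise. Let $j_n\to\infty$ so slowly that $\eta_n=EL_n(\Sigma_0,S^*)\to0$.

Take $\delta_n=S^*$. Let $\mathcal C_n$ be the set of $\Sigma_0\in\mathcal C_p(M_0,M_1)$ at which its risk is at most $\eta_n^{1/2}$. This proves the first assertion of the theorem. By Markov's inequality, $P(\Sigma_0\in\mathcal C_n)\to1$.

Suppose some sequence of post-processing maps had $P(L_n=0)$ bounded away from zero along a subsequence. Intersect this event with the norm bounds of Step 1 and with any finite collection of the relations (S9) and (S10), each with a fixed tolerance. The intersection has positive probability for large $n$ in the subsequence. A diagonal selection of outcomes then gives a $\beta$-regular sequence, contrary to Step 4. Hence
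$$\sup_fP(L_n=0)\to0 .$$
Since $P(\Sigma_0\in\mathcal C_n)\to1$, the second assertion follows for $B_0=0$.

If $\|B_0\|=O(1)$, then $\xi$ is uniformly bounded on $\mathcal C_n$. By Lemma S.5, the success probability of any map at $\Sigma_0\in\mathcal C_n$ is at most a constant times the square root of its success probability when $B_0=0$. Averaging over $\Sigma_0\in\mathcal C_n$ and applying Jensen's inequality completes the proof. ∎
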